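\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Depths of powers of monomial ideals]{Sharp Lower Bounds for Depths of Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal in a polynomial ring $R$, generated in degrees at most $d$. We bound the depth of every power of $I$ from below in terms of the depth of the first power. Stated for projective dimension, the bound is
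$\pd R/I^t\leq \binom{dt-1}{d-1}\pd R/I$.
The coefficient is optimal for all $d$ and $t$, and we find the exact maximum of $\pd R/I^t$ when $\pd R/I$ is large. We also show that $\depth R/I^t\geq \depth R/I-(t-1)L$, where $L$ is the largest number of variables in the neighborhood of a generator. The method gives optimal bounds for products of monomial ideals and for symbolic powers of square-free ideals, and a bound of the correct order for integral closures of powers of square-free ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\ldots,x_n]$ be a polynomial ring over a field $k$ and let $I$ be a homogeneous ideal. By work of Burch \cite{Bur} and Brodmann \cite{Bro}, the sequence $\depth R/I^t$ is eventually constant, and its limit is at most $n$ minus the analytic spread of $I$. Herzog and Hibi \cite{HH} began the systematic study of the earlier terms. H\`a, Nguyen, Trung and Trung \cite{HNTT} showed that every eventually constant sequence of nonnegative integers occurs, even for monomial ideals. A general lower bound for $\depth R/I^t$ must therefore use some information besides $\depth R/I$.

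Most of the known lower bounds concern graphs. Fouli and Morey \cite{FM} bounded the depths of the first three powers of an edge ideal in terms of the diameter, and Seyed Fakhari \cite{SF} gave further bounds for the second power. Wang and Lu \cite{WL} recently found a formula for the depths of all powers of any ideal generated by quadratic monomials. Their proof rests on the matching theory of graphs. For generators of higher degree there are results on special classes, such as edge ideals of hyperforests \cite{FHM} and square-free ideals of projective dimension one \cite{CEF}. Our aim is to treat all monomial ideals and all powers.

By the Auslander--Buchsbaum formula, this is the problem of bounding $\pd R/I^t$ from above. For sums and intersections of monomial ideals the corresponding problem has a simple answer, due to Kalai and Meshulam \cite{KM} in the square-free case and to Herzog \cite{Her} in general: the projective dimension of the quotient is subadditive. Products behave differently. Example~\ref{degree needed} has $\pd R/I=3$ and $\pd R/I^2$ arbitrarily large. We show that a linear bound holds as soon as the degrees of the generators are bounded, and we determine the best coefficient.

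Section~\ref{background} fixes notation and records the results that we quote. In Section~\ref{first} we study sums of radicals of colon ideals of $I$. The main results are in Section~\ref{higher}. Let $I$ be a monomial ideal generated in degrees at most $d$, and set
\[
p=\pd R/I,\qquad r=\binom{dt-1}{d-1}.
\]
We prove in Theorem~\ref{powers} that
\[
\pd R/I^t\leq rp,\qquad\text{that is,}\qquad \depth R/I^t\geq n-r\,(n-\depth R/I).
\]
For $d,t\geq 2$ and $p\geq rd(t-1)$ we show that the largest possible value of $\pd R/I^t$ is exactly
\[
r\bigl(p-d(t-1)\bigr)+dt-1 .
\]
For edge ideals $r=2t-1$, and in that case the inequality $\pd R/I^t\leq rp$ can also be deduced from \cite{WL}. Theorem~\ref{products} gives the optimal coefficients for an arbitrary product of monomial ideals.

These inequalities come from a structural statement: the radical of any monomial colon ideal of $I^t$ is an intersection of sums of such radicals for $I$, and $r$ summands always suffice. The number $r$ arises from the set-pair inequality of Bollob\'as \cite{Bol}. Using that inequality to bound the size of a critical family is a classical method, see \cite{Tuz}. Related bounds for the Leray numbers of tolerance complexes were studied by Kim and Lew \cite{KL}.

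The structural statement has several other consequences. Every associated prime of $I^t$ is a sum of at most $r$ associated primes of $I$ (Corollary~\ref{primes}). If each generator of $I$, together with the generators that share a variable with it, involves at most $L$ variables, then
\[
\depth R/I^t\geq \depth R/I-(t-1)L
\]
by Theorem~\ref{local}. As in the bounds of \cite{FM}, the loss is linear in $t$, but here the starting value is the actual depth of $R/I$. We show in Example~\ref{nonmonomial} that no bound linear in $p$ holds for arbitrary homogeneous ideals, even when $d=3$ and $t=2$. The article ends with the corresponding results for symbolic powers and integral closures, Theorems~\ref{symbolic} and~\ref{closure}.

\section{Background}\label{background}

The field $k$ is arbitrary, $\m=(x_1,\ldots,x_n)$, and $[n]=\{1,\ldots,n\}$. The ideals whose powers or products we take are nonzero and proper. A \emph{generator} of a monomial ideal always means a minimal monomial generator. Vectors in $\N^n$ are compared coordinatewise, and $|a|=\sum_v a_v$. For $F\subseteq[n]$ we write $\one_F$ for the indicator vector of $F$, and we set $x_F=\prod_{v\in F}x_v$ and $R_F=R[x_F^{-1}]$.

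\begin{notation}
For a monomial ideal $I$ and $a\in\N^n$, let
\[
I_a=\sqrt{(I:x^a)}\qquad\text{and}\qquad \Delta_a(I)=\{F\subseteq[n]\mid x^a\notin IR_F\}.
\]
The ideal $I_a$ is proper if and only if $x^a\notin I$. In that case it is called an \emph{associated radical} of $I$. It is generated by the square-free parts of the monomials $g/\gcd(g,x^a)$, where $g$ runs over the generators of $I$. Here the square-free part of a monomial is the product of the variables that divide it.

For a square-free monomial ideal $K$, let $\Delta(K)=\{F\mid x_F\notin K\}$ be its Stanley--Reisner complex, which is void if $K=R$. Then $\Delta(I_a)=\Delta_a(I)$. Sums of ideals correspond to intersections of complexes, and intersections of ideals to unions.
\end{notation}

Associated radicals reduce questions about depth to the square-free case. Part (a) of the next lemma is due to Takayama, and we use it in the form of \cite[(2.4)]{WL}. Part (b) is due to Hochster.

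\begin{lemma}[\cite{Tak,Hoc}]\label{Hochster}
Let $I$ be a proper monomial ideal.
\begin{enumerate}[\rm(a)]
\item Let $z\in\mathbb{Z}^n$ have positive part $a$, and let $F=\{v\mid z_v<0\}$. Then
$\dim_k H^i_\m(R/I)_z=\dim_k\widetilde H_{i-|F|-1}(\lk_{\Delta_a(I)}F;k)$.
\item $\pd R/I=\max\{\pd R/I_a\mid x^a\notin I\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{KM,Her}]\label{sum}
If $J$ and $K$ are proper monomial ideals, then $\pd R/(J+K)\leq\pd R/J+\pd R/K$.
\end{lemma}

For a proper square-free monomial ideal $K$ and $Y\subseteq[n]$, let $K^Y$ be the ideal generated by those generators of $K$ that involve no $x_v$ with $v\in Y$. Then
\begin{equation}\label{restriction}
\begin{gathered}
\pd R/K^Y\leq \pd R/K,\\
\pd R/\bigl(K+(x_v\mid v\in Y)\bigr)=|Y|+\pd R/K^Y .
\end{gathered}
\end{equation}
The inequality follows from Hochster's formula for Betti numbers \cite{Hoc}. The equality holds because the variables indexed by $Y$ form a regular sequence on $R/K^Y$.

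We will pass from sums to intersections with a standard Mayer--Vietoris argument.

\begin{lemma}\label{MV}
Let $J_1,\ldots,J_q$ be proper monomial ideals. Then
\[
\pd R\Big/\bigcap_{i=1}^qJ_i\ \leq\ \max_{\emptyset\neq T\subseteq[q]}\Bigl(\pd R\Big/\sum_{i\in T}J_i\ -|T|+1\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Let $J=\bigcap_{i<q}J_i$. The exact sequence
\[
0\to R/(J\cap J_q)\to R/J\oplus R/J_q\to R/(J+J_q)\to0
\]
bounds $\pd R/(J\cap J_q)$ by the largest of $\pd R/J$, $\pd R/J_q$ and $\pd R/(J+J_q)-1$. Since the ideals are monomial, $J+J_q=\bigcap_{i<q}(J_i+J_q)$. The induction hypothesis therefore applies to both $J$ and $J+J_q$.
\end{proof}

Finally, we need the theorem of Bollob\'as together with its case of equality.

\begin{lemma}[\cite{Bol}]\label{Bollobas}
Let $(A_i,B_i)$, $1\leq i\leq q$, be pairs of finite sets with $|A_i|\leq\alpha$ and $|B_i|\leq\beta$. Suppose that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Then $q\leq\binom{\alpha+\beta}{\alpha}$. If $\alpha,\beta\geq1$ and equality holds, then there is a set $Y$ with $|Y|=\alpha+\beta$ such that the $A_i$ are all the $\alpha$-element subsets of $Y$ and $B_i=Y\setminus A_i$.
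\end{lemma}

\section{Colon Ideals of the First Power}\label{first}

The sums of associated radicals that arise from powers have a special form: their exponent vectors all lie slightly below one vector $a$. In this section we show that such a sum needs few summands, however large $a$ and $n$ may be.

\begin{theorem}\label{selection}
Let $I$ be a monomial ideal generated in degrees at most $d$, and let $p=\pd R/I$. Fix $a\in\N^n$ and an integer $e\geq0$, and set $r=\binom{d-1+e}{d-1}$. Let $\B\subseteq\N^n$ be a nonempty set such that
\[
b\leq a,\qquad |b|\leq e,\qquad x^{a-b}\notin I\qquad\text{for all }b\in\B .
\]
Let $K=\sum_{b\in\B}I_{a-b}$, and let $q$ be the least number of these summands whose sum is $K$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item $q\leq r$ and $\pd R/K\leq qp$.
\item If $d\geq2$ and $e\geq1$, then
\[
\pd R/K\leq\max\{(r-1)p,\ r(p-e)+e+d-1\}.
\]
\end{enumerate}
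\end{theorem}

\begin{proof}
(a) Write $K=\sum_{i=1}^qI_{a-b_i}$ with $b_i\in\B$. Lemmas~\ref{Hochster}(b) and~\ref{sum} give $\pd R/K\leq qp$.

By the minimality of $q$, for each $i$ there is a generator $g_i$ of $I$ such that the square-free part of $g_i/\gcd(g_i,x^{a-b_i})$ lies in no $I_{a-b_j}$ with $j\neq i$. Write $\gcd(g_i,x^{a-b_i})=x^{c_i}$. Since $x^{a-b_i}\notin I$, this is a proper divisor of $g_i$, and so $|c_i|\leq d-1$. If $c_i\leq a-b_j$, then $g_i/x^{c_i}\in(I:x^{a-b_j})$. Hence
\begin{equation}\label{cross}
c_i\leq a-b_j\quad\text{if and only if}\quad i=j.
\end{equation}
Define subsets of $[n]\times\N$ by
\begin{align*}
A_i&=\{(v,h)\mid 1\leq h\leq (c_i)_v\},\\
B_i&=\{(v,h)\mid a_v-(b_i)_v<h\leq a_v\}.
\end{align*}
Then $|A_i|\leq d-1$ and $|B_i|\leq e$. Since $c_i\leq a$, we have $A_i\cap B_j=\emptyset$ exactly when $c_i\leq a-b_j$. By \eqref{cross} and Lemma~\ref{Bollobas}, $q\leq r$.

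(b) By (a) we may assume that $q=r$. Let $Y$ be the set given by the case of equality in Lemma~\ref{Bollobas}, so that $|Y|=d-1+e$.

Let $(v,h)\in Y$. Since $|Y|>d-1\geq1$, some $A_i$ contains $(v,h)$ but not $(v,h-1)$, which forces $h=1$. Since $|Y|>e\geq1$, some $B_j$ contains $(v,h)$ but not $(v,h+1)$, which forces $h=a_v$. We may therefore regard $Y$ as a subset of $[n]$ on which all coordinates of $a$ equal $1$. Put $a'=a-\one_Y$, and for $W\subseteq Y$ put $K_W=I_{a'+\one_W}$. Then
\[
K=\sum_{A\subseteq Y,\ |A|=d-1}K_A .
\]

Suppose first that $K_W$ is proper for some $W\subseteq Y$ with $|W|=d$. For each generator $g$ of $I$, the monomial $\gcd(g,x^{a'+\one_W})$ has degree at most $d-1$. It thus omits some variable indexed by $W$, and so it equals $\gcd(g,x^{a'+\one_A})$ for some $A\subset W$ with $|A|=d-1$. It follows that $K_W$ is the sum of these $d$ ideals $K_A$. Hence $K$ is a sum of $r-d+1\leq r-1$ associated radicals of $I$, and $\pd R/K\leq(r-1)p$.

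Now suppose that $K_W=R$ for all such $W$. Then each $K_A$ contains the $e$ variables indexed by $Y\setminus A$. By \eqref{restriction},
\[
p\geq\pd R/K_A=e+\pd R/(K_A)^{Y\setminus A}\geq e+\pd R/(K_A)^{Y}.
\]
The ideal $K$ contains every variable indexed by $Y$, and $K^Y=\sum_A(K_A)^Y$. From \eqref{restriction} and Lemma~\ref{sum} we obtain $\pd R/K\leq|Y|+r(p-e)$, as required.
\end{proof}

The last case of the proof suggests the extremal examples. For $d=2$ they are the edge ideals of complete graphs with $\ell$ leaves at each vertex, which are also extremal for a different problem in \cite{Nam}.

\begin{notation}\label{extremal}
Let $m\geq d\geq1$ and $\ell\geq1$. Take variables $x_1,\ldots,x_m$, and variables $y_{A,1},\ldots,y_{A,\ell}$ for each $A\subseteq[m]$ with $|A|=d-1$. In the polynomial ring $R$ on these $m+\binom{m}{d-1}\ell$ variables, let
\begin{align*}
E(d,m,\ell)&=(x_W\mid W\subseteq[m],\ |W|=d)+(x_Ay_{A,j}\mid |A|=d-1,\ j\in[\ell]),\\
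Q_A&=(x_i\mid i\in[m]\setminus A)+(y_{A,1},\ldots,y_{A,\ell}).
\end{align*}
\end{notation}

\begin{lemma}\label{extremal pd}
Let $E=E(d,m,\ell)$. Then $\pd R/E=m-d+1+\ell$. Each $Q_A$ is a minimal prime of $E$, and every other minimal prime is generated by $m-d+2$ of the variables $x_i$.
\end{lemma}

\begin{proof}
If $d=1$, then $E=Q_\emptyset$. Let $d\geq2$ and let $E'=(x_A\mid |A|=d-1)$, which contains $E$. The ideal $E'$ is extended from the Stanley--Reisner ideal of a skeleton of a simplex, so $R/E'$ is Cohen--Macaulay of codimension $m-d+2$. A monomial lies in $E'\setminus E$ exactly when its $x$-variables are those of some $A$ with $|A|=d-1$ and it involves no $y_{A,j}$. Hence $E'/E\cong\bigoplus_AR/Q_A$ up to shifts. The primes $Q_A$ have height $m-d+1+\ell\geq m-d+2$. Since $E$ is radical, all the assertions follow from the exact sequence $0\to E'/E\to R/E\to R/E'\to0$.
\end{proof}

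\section{Depths of Higher Powers of Monomial Ideals}\label{higher}

We now express the associated radicals of a product through those of its factors. For a face $F$ we record which divisors of the generators lie in the factors after $x_F$ is inverted. We then enlarge this record to a maximal one, without requiring that it still come from a face. Maximality is what produces sums of the kind treated in Theorem~\ref{selection}.

\begin{lemma}\label{decomposition}
Let $J=I_1\cdots I_t$ be a product of monomial ideals, not necessarily distinct, and let $x^a\notin J$. Then $J_a$ is the intersection of a finite nonempty family of proper ideals of the form
\[
\sum_{j=1}^t\ \sum_{b\in\B_j}(I_j)_{a-b},
\]
where each $b\in\B_j$ satisfies $b\leq a$, and $x^b$ divides a product $\prod_{i\neq j}g_i$ in which $g_i$ is a generator of $I_i$.
\end{lemma}

\begin{proof}
Let $C_j$ be the set of $c\in\N^n$ such that $c\leq a$ and $x^c$ divides a generator of $I_j$. Call a tuple $P=(P_1,\ldots,P_t)$ of subsets $P_j\subseteq C_j$ \emph{admissible} if there is no choice of $c_j\in P_j$ with $c_1+\cdots+c_t\leq a$. Order the tuples by componentwise inclusion.

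For $F\subseteq[n]$ define a tuple $P(F)$ by
\[
P(F)_j=\{c\in C_j\mid x^c\in I_jR_F\}.
\]
The ideal $I_jR_F$ is generated by the monomials obtained from the generators of $I_j$ by setting $x_v=1$ for $v\in F$. Thus, for $u\in\N^n$ with $u\leq a$,
\begin{equation}\label{membership}
x^u\in I_jR_F\quad\text{if and only if}\quad c\leq u\text{ for some }c\in P(F)_j .
\end{equation}
For the same reason, $F\in\Delta_a(J)$ if and only if $P(F)$ is admissible.

Let $P$ be a maximal admissible tuple. Let $\B_j(P)$ be the set of all vectors $b\leq a$ of the form $\sum_{i\neq j}c_i$ with $c_i\in P_i$, and put
\[
K_P=\sum_{j=1}^t\ \sum_{b\in\B_j(P)}(I_j)_{a-b}.
\]
We claim that $F\in\Delta(K_P)$ if and only if $P(F)\subseteq P$.

Suppose that $F\notin\Delta(K_P)$. Then $x^{a-b}\in I_jR_F$ for some $j$ and some $b\in\B_j(P)$. By \eqref{membership} there is $c\in P(F)_j$ with $c+b\leq a$. Since $P$ is admissible, $c\notin P_j$, and so $P(F)\not\subseteq P$.

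Conversely, suppose that $c\in P(F)_j\setminus P_j$. By maximality, adding $c$ to $P_j$ destroys admissibility. Hence $c+b\leq a$ for some $b\in\B_j(P)$. Then $x^{a-b}\in I_jR_F$, and so $F\notin\Delta(K_P)$. This proves the claim.

A tuple is admissible if and only if it is contained in a maximal admissible tuple. The claim therefore gives $\Delta_a(J)=\bigcup_P\Delta(K_P)$, that is, $J_a=\bigcap_PK_P$. We discard the terms with $K_P=R$. Since $J_a$ is proper, at least one term remains.
\end{proof}

\begin{theorem}\label{products}
Let $I_1,\ldots,I_s$ be monomial ideals, with $I_j$ generated in degrees at most $d_j$. Let $J=I_1^{t_1}\cdots I_s^{t_s}$ with all $t_j\geq1$, and let $D=\sum_jt_jd_j$. Then
\[
\pd R/J\leq\sum_{j=1}^s\binom{D-1}{d_j-1}\pd R/I_j .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Hochster}(b) there is $x^a\notin J$ with $\pd R/J=\pd R/J_a$. Apply Lemma~\ref{decomposition}, listing $I_j$ as a factor $t_j$ times. By Lemma~\ref{MV}, $\pd R/J_a\leq\pd R/K$, where $K$ is the sum of some of the ideals in the resulting intersection. Collecting the summands that come from copies of the same $I_j$, we can write
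\[
K=\sum_{j=1}^sK_j,\qquad K_j=\sum_{b\in\B_j}(I_j)_{a-b}.
\]
Every $b\in\B_j$ satisfies $b\leq a$, $|b|\leq D-d_j$ and $x^{a-b}\notin I_j$. If $\B_j$ is empty, then $K_j=0$. Otherwise Theorem~\ref{selection}(a), with $e=D-d_j$, gives $\pd R/K_j\leq\binom{D-1}{d_j-1}\pd R/I_j$. Lemma~\ref{sum} completes the proof.
\end{proof}

\begin{example}\label{sharp}
No coefficient in Theorem~\ref{products} can be lowered. This is clear if $\sum t_j=1$, so assume that $\sum t_j\geq2$. Let $m=D-1$ and $I_j=E(d_j,m,\ell_j)$. We use the same variables $x_1,\ldots,x_m$ for all $j$, and disjoint sets of $y$-variables. The monomial $x_{[m]}$ has degree $D-1$, so it does not lie in $J$.

Let $w$ be any variable. There are $j$ and $A\subseteq[m]$ with $|A|=d_j-1$ such that $wx_A$ is a generator of $I_j$. The set $[m]\setminus A$ has $D-d_j$ elements, so $x_{[m]\setminus A}$ is a product of generators of the remaining factors of $J$. Hence $wx_{[m]}\in J$. Thus $(J:x_{[m]})=\m$ and $\depth R/J=0$. Counting the variables and using Lemma~\ref{extremal pd}, we find
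\[
\pd R/J=D-1+\sum_{j=1}^s\binom{D-1}{d_j-1}\ell_j,\qquad \pd R/I_j=D-d_j+\ell_j .
\]
Now let one $\ell_j$ tend to infinity while the others stay fixed.
\end{example}

For the powers of one ideal, the case of equality in the theorem of Bollob\'as also determines the constant term.

\begin{theorem}\label{powers}
Let $I$ be a monomial ideal generated in degrees at most $d$. Let $t\geq1$, $p=\pd R/I$ and $r=\binom{dt-1}{d-1}$. Then $\pd R/I^t\leq rp$, or equivalently,
\[
\depth R/I^t\geq n-r\,(n-\depth R/I).
\]
If $d,t\geq2$ and $p\geq rd(t-1)$, then
\[
\pd R/I^t\leq r\bigl(p-d(t-1)\bigr)+dt-1 .
\]
For all such $d$, $t$ and $p$, and over every field, equality holds for some square-free monomial ideal generated in degree $d$.
\end{theorem}

\begin{proof}
The first assertion is the case $s=1$ of Theorem~\ref{products}. Put $e=d(t-1)$. The proof of that theorem gives $\pd R/I^t\leq\pd R/K$ for an ideal $K$ as in Theorem~\ref{selection}. When $p\geq re$ we have $(r-1)p\leq r(p-e)$, so Theorem~\ref{selection}(b) yields the second assertion. By Example~\ref{sharp}, the ideal $E(d,dt-1,p-e)$ attains equality.
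\end{proof}

When $t$ is large compared with $p$, the number of variables becomes the stronger constraint. Combining the two constraints gives the order of growth in all ranges.

\begin{corollary}\label{order}
Fix $d\geq2$. Let $M(t,p)$ be the supremum of $\pd R/I^t$ over all monomial ideals $I$, in any number of variables, that are generated in degrees at most $d$ and have $\pd R/I=p$. There are positive constants $c$ and $C$, depending only on $d$, such that for all $t,p\geq1$,
\[
c\,p\min\{t,p\}^{d-1}\leq M(t,p)\leq C\,p\min\{t,p\}^{d-1}.
\]
\end{corollary}

\begin{proof}
We first show that at most $p\binom{p+d-1}{d-1}$ variables occur in the generators of $I$. Bounds of this type are familiar for critical hypergraphs \cite{Tuz}. Polarization preserves $p$ and the degrees and does not reduce the number of variables that occur, so we may assume that $I$ is square-free. Each variable that occurs then lies in a minimal prime of $I$. If a minimal prime is generated by the variables indexed by $B$, then $|B|\leq p$ and the prime equals $I_{\one_{[n]}-\one_B}$. By Theorem~\ref{selection}(a) with $e=p$, the sum of all the minimal primes is the sum of at most $\binom{p+d-1}{d-1}$ of them. This proves the estimate. Since $\pd R/I^t$ is at most the number of variables that occur, the estimate and Theorem~\ref{powers} give the upper bound.

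For the lower bound, an ideal generated by $p$ variables suffices if $t=1$ or $p<2d$. Otherwise let $s=\min\{t,\lfloor p/2d\rfloor+1\}\geq2$ and $\ell=p-1-d(s-1)\geq p/4$. Let $I=E(d,ds-1,\ell)+(z)$, where $z$ is a new variable. Then $\pd R/I=p$. By Example~\ref{sharp}, $(I^t:z^{t-s}x_{[ds-1]})=\m$. Hence
\[
\pd R/I^t\geq\binom{ds-1}{d-1}\ell\geq s^{d-1}p/4,
\]
and $s\geq\min\{t,p\}/2d$.
\end{proof}

The decomposition also gives information about associated primes and local cohomology.

\begin{corollary}\label{primes}
Let $I$ be a monomial ideal generated in degrees at most $d$. Every associated prime of $R/I^t$ is a sum of at most $r=\binom{dt-1}{d-1}$ associated primes of $R/I$. The number $r$ is optimal.
\end{corollary}

\begin{proof}
Let $Q=(I^t:x^a)$ be prime. Then $Q=(I^t)_a$, so $Q$ equals one of the ideals in the intersection given by Lemma~\ref{decomposition}. By Theorem~\ref{selection}(a), $Q=I_{u_1}+\cdots+I_{u_q}$ with $q\leq r$. Choose a minimal prime $Q_i$ of $I_{u_i}$ contained in $Q$. Then $Q=\sum Q_i$. Each $Q_i$ is associated to $R/(I:x^{u_i})$, which embeds in $R/I$.

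For optimality let $t\geq2$ and $I=E(d,dt-1,1)$. Then $\m$ is associated to $R/I^t$. By Lemma~\ref{extremal pd}, any expression of $\m$ as a sum of associated primes of $R/I$ uses all $r$ primes $Q_A$.
\end{proof}

In the formula of Wang and Lu, the depth of the $t$-th power of an edge ideal is detected by a set of vertices whose size is bounded in terms of $t$. This feature persists in every degree.

\begin{corollary}\label{witness}
Let $I$ be a square-free monomial ideal generated in degrees at most $d$, and let $N=d(t-1)\binom{dt-1}{d-1}$. Then
\[
\depth R/I^t=\min\bigl\{\depth R/(I^t)_a\ \big|\ x^a\notin I^t,\ |a|\leq N\bigr\}.
\]
\end{corollary}

\begin{proof}
Let $i=\depth R/I^t$, choose $z$ with $H^i_\m(R/I^t)_z\neq0$, and let $a$ and $F$ be as in Lemma~\ref{Hochster}(a). The link of $F$ in $\Delta_a(I^t)$ has homology in degree $i-|F|-1$. Applying Lemma~\ref{Hochster}(a) to $(I^t)_a$ in degree $-\one_F$ gives $\depth R/(I^t)_a\leq i$. In view of Lemma~\ref{Hochster}(b), it remains to show that $|a|\leq N$.

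In the notation of the proof of Lemma~\ref{decomposition}, this link is the union of the links of $F$ in those $\Delta(K_P)$ that contain $F$. By the Mayer--Vietoris sequence, the intersection of some nonempty subfamily of these links is not acyclic. By Theorem~\ref{selection}(a), that intersection is the link of $F$ in $\bigcap_{j=1}^q\Delta_{a-b_j}(I)$, where $q\leq\binom{dt-1}{d-1}$ and $|b_j|\leq d(t-1)$.

Let $a_v>0$, so that $v\notin F$. If $(a-b_j)_v>0$ for all $j$, then, since $I$ is square-free, the last link is a cone with apex $v$. This is impossible, so $a_v=(b_j)_v$ for some $j$. Thus $|a|\leq\sum_j|b_j|\leq N$.
\end{proof}

Theorem~\ref{powers} is most useful when $p$ is small compared with $n$. We next give a bound suited to sparse ideals, such as edge ideals of graphs of bounded degree. The \emph{neighborhood} of a generator $g$ of $I$ is the set of variables that occur in the generators of $I$ not coprime to $g$.

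\begin{theorem}\label{local}
Let $I$ be a monomial ideal in which the neighborhood of every generator has at most $L$ variables. Then for all $t\geq1$,
\[
\depth R/I^t\geq\depth R/I-(t-1)L .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{Hochster}(b), \ref{decomposition} and~\ref{MV}, we have $\pd R/I^t\leq\pd R/K$ for a proper ideal $K=\sum_{b\in\B}I_{a-b}$ in which each $x^b$ divides a product of $t-1$ generators of $I$. Fix $b_0\in\B$. Let $Z$ be the set of variables that occur in the generators of $I$ not coprime to $x^{b_0}$. Then $|Z|\leq(t-1)L$.

Let $g$ be a generator of $I$ coprime to $x^{b_0}$, and let $b\in\B$. Then $\gcd(g,x^{a-b})$ divides $\gcd(g,x^a)=\gcd(g,x^{a-b_0})$. Hence the square-free part of $g/\gcd(g,x^{a-b})$ lies in $I_{a-b_0}$. It follows that $K=I_{a-b_0}+K'$, where $K'$ is a proper ideal generated by monomials in the variables of $Z$. By Lemmas~\ref{sum} and~\ref{Hochster}(b), $\pd R/K\leq\pd R/I+|Z|$.
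\end{proof}

\begin{example}
The coefficient $L$ in Theorem~\ref{local} cannot be replaced by $L-3$, for any $t\geq2$. Let $I$ be the sum of $t-1$ copies of $E(2,3,\ell)$ in disjoint sets of variables. This is the edge ideal of $t-1$ disjoint triangles with $\ell$ leaves at each vertex. We may take $L=2\ell+3$. By Lemma~\ref{extremal pd} each copy has depth $2\ell+1$, so $\depth R/I=(t-1)(L-2)$. If $u$ is the product of the vertices of all the triangles, then $(I^t:u)=\m$. Hence $\depth R/I^t=0$.
\end{example}

The next two examples show that both hypotheses of Theorem~\ref{powers} are needed.

\begin{example}\label{degree needed}
There is no bound that is independent of the degrees. Let $h\geq1$, let $R=k[x,y,z_0,\ldots,z_h]$, and let
\[
I=(x,y)^{h+1}+(x^iy^{h-i}z_i\mid0\leq i\leq h).
\]
Since $(x,y)^h/I\cong\bigoplus_iR/(x,y,z_i)$ up to shifts, we have $\pd R/I=3$. On the other hand $(I^2:x^hy^{h+1})=\m$, so $\pd R/I^2=h+3$.
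\end{example}

\begin{example}\label{nonmonomial}
There is no linear bound for homogeneous ideals generated in degrees at most three. We start from quadrics of McCullough \cite{McC}. Let $A$ be the polynomial ring on variables $z_i$ and $w_{ij}$ for $i,j\in[h]$, and $u_0,\ldots,u_{2h}$. Let $g_1,\ldots,g_{2h}$ be the quadrics $z_j^2$ and $\sum_iz_iw_{ij}$, for $j\in[h]$. Put $\zeta=z_1\cdots z_h$. All the products $z_i\zeta$ and $w_{ij}\zeta$ lie in $(g_1,\ldots,g_{2h})$.

Let $f_0=u_0^2$, and let $f_i=u_i^2+g_i$ for $1\leq i\leq2h$. These forms are a regular sequence. Set $U=(u_0,\ldots,u_{2h})$ and $V=(f_0,\ldots,f_{2h})$, and let
\[
R=A[x,y],\qquad I=xU+yV+(x,y)^2 .
\]
As an $A$-module, $R/I\cong A\oplus A/U\oplus A/V$. Hence $\pd_R R/I=2h+3$.

Let $\sigma=xyf_0\zeta$. Clearly $x\sigma$, $y\sigma$ and all $u_i\sigma$ lie in $I^2$. So do all $z_i\sigma$ and $w_{ij}\sigma$, because $f_0g_i=u_0^2f_i-u_i^2f_0\in UV$. Suppose that $\sigma\in I^2$. Comparing coefficients of $xy$ gives $f_0\zeta=\sum_{i=0}^{2h}c_if_i$ with all $c_i\in U$. Since the $f_i$ form a regular sequence, $\zeta-c_0\in(f_1,\ldots,f_{2h})$. Setting all $u_i$ and $w_{ij}$ equal to zero gives $\zeta\in(z_1^2,\ldots,z_h^2)$, which is false. Thus $\depth R/I^2=0$, and $\pd R/I^2=h^2+3h+3$.
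\end{example}

We finish with two further applications of Theorem~\ref{selection}. Recall that the symbolic powers of a square-free monomial ideal $I$ are the ideals $I^{(t)}=\bigcap Q^t$, where $Q$ runs over the minimal primes of $I$.

\begin{theorem}\label{symbolic}
Let $I$ be a square-free monomial ideal generated in degrees at most $d$. Let $p=\pd R/I$ and $r=\binom{t+d-2}{d-1}$. Then
\[
\pd R/I^{(t)}\leq r(p-1)+1 .
\]
If $d,t\geq2$ and $p\geq rt$, then $\pd R/I^{(t)}\leq r(p-t)+t+d-1$, and equality is attained for all such $d$, $t$ and $p$.
\end{theorem}

\begin{proof}
A set $F$ lies in $\Delta_a(I^{(t)})$ if and only if some minimal prime $Q$ of $I$ contains no variable indexed by $F$ and satisfies $\sum_{x_v\in Q}a_v\leq t-1$. This holds if and only if $F\in\Delta_{a-b}(I)$ for some $b\in\N^n$ with $b\leq a$ and $|b|\leq t-1$. Hence, for $x^a\notin I^{(t)}$, the ideal $(I^{(t)})_a$ is the intersection of the proper ideals among these $I_{a-b}$.

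By Lemmas~\ref{Hochster}(b) and~\ref{MV}, we have $\pd R/I^{(t)}\leq\pd R/K-q+1$, where $K$ and $q$ are as in Theorem~\ref{selection} with $e=t-1$. Part (a) of that theorem bounds this number by $q(p-1)+1\leq r(p-1)+1$.

Now let $d,t\geq2$ and $p\geq rt$. If $q<r$, the bound just obtained is at most $(r-1)(p-1)+1$. If $q=r$, part (b) gives the bound
\[
\max\{(r-1)(p-1),\ r(p-t)+t+d-1\}.
\]
Since $p\geq rt$, the largest of these three numbers is $r(p-t)+t+d-1$.

For equality take $I=E(d,m,\ell)$ with $m=t+d-2$ and $\ell=p-t+1$, and let $x^a=x_{[m]}$. By Lemma~\ref{extremal pd}, $\pd R/I=p$ and $(I^{(t)})_a=\bigcap_AQ_A$. Thus $\Delta_a(I^{(t)})$ has $r$ facets. They have no common vertex, since $\sum_AQ_A=\m$. The vertex $y_{A,1}$ lies in all of them except the one given by $Q_A$. By the nerve theorem the complex is homotopy equivalent to a sphere of dimension $r-2$. Lemma~\ref{Hochster}(a) gives $\depth R/I^{(t)}\leq r-1$, and so
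\[
\pd R/I^{(t)}\geq m+r\ell-r+1=r(p-t)+t+d-1 .\qedhere
\]
\end{proof}

\begin{theorem}\label{closure}
Let $I$ be a square-free monomial ideal generated in degrees at most $d$. Then the integral closure of $I^t$ satisfies
\[
\pd R/\overline{I^t}\leq\binom{dt+d-2}{d-1}\pd R/I .
\]
\end{theorem}

\begin{proof}
Identify each generator $g$ of $I$ with its support, and fix $x^a\notin\overline{I^t}$. For $F\subseteq[n]$, let $\nu(F)$ be the supremum of $\sum_g\lambda_g$ over all real $\lambda_g\geq0$ such that $\sum_{g\ni v}\lambda_g\leq a_v$ for every $v\notin F$. The description of integral closure by the Newton polyhedron \cite[Section~1.4]{HHbook} shows that $F\in\Delta_a(\overline{I^t})$ if and only if $\nu(F)<t$.

Fix such a face $F$. By linear programming duality there is $w\in\mathbb{R}_{\geq0}^n$, zero on $F$, with $w\cdot\one_g\geq1$ for all $g$ and $w\cdot a=\nu(F)$. Let $Y=\supp w$. If $\lambda$ is optimal, complementary slackness gives
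\[
\sum_{v\in Y}a_v=\sum_g\lambda_g\,|g\cap Y|\leq d\,\nu(F)<dt .
\]
Let $\B_F$ be the set of $b\in\N^n$ with $b\leq a$, $\supp b\subseteq Y$ and $w\cdot(a-b)<1$. Then $|b|\leq dt-1$ for all $b\in\B_F$. The set $\B_F$ is nonempty, since it contains the restriction of $a$ to $Y$. Put $K_F=\sum_{b\in\B_F}I_{a-b}$.

If $x^{a-b}\in IR_F$, then $\one_{g\setminus F}\leq a-b$ for some $g$, and so $w\cdot(a-b)\geq1$. Hence $F\in\Delta(K_F)$. In particular, $K_F$ is proper.

Next let $G\in\Delta(K_F)$, and let $g$ be a generator with $g\setminus G\subseteq\supp a$. We claim that $w\cdot\one_{g\setminus G}\geq1$. Otherwise the restriction $b$ of $a-\one_{g\setminus G}$ to $Y$ lies in $\B_F$ and satisfies $x^{a-b}\in IR_G$, contrary to the choice of $G$. Any $\lambda$ that is feasible for $G$ is supported on such generators $g$. Therefore
\[
\sum_g\lambda_g\leq\sum_g\lambda_g\,(w\cdot\one_{g\setminus G})\leq w\cdot a .
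\]
Thus $\nu(G)<t$, and $\Delta(K_F)\subseteq\Delta_a(\overline{I^t})$.

We have shown that $(\overline{I^t})_a=\bigcap_FK_F$. The result follows from Lemmas~\ref{Hochster}(b) and~\ref{MV} and from Theorem~\ref{selection}(a) with $e=dt-1$.
\end{proof}

For $t\geq2$ and $I=E(d,dt-1,\ell)$, the monomial $x_{[dt-1]}$ has degree less than $dt$. Example~\ref{sharp} therefore also gives $\depth R/\overline{I^t}=0$. So the best coefficient in Theorem~\ref{closure} lies between $\binom{dt-1}{d-1}$ and $\binom{dt+d-2}{d-1}$. For fixed $d$ the ratio of these numbers tends to $1$ as $t$ grows, but we have not determined the exact value.

\begin{question}
Is $\binom{dt-1}{d-1}$ the best coefficient in Theorem~\ref{closure}? What is the exact value of $M(t,p)$ in the range $p<d(t-1)\binom{dt-1}{d-1}$, where Corollary~\ref{order} gives only its order of magnitude?
\end{question}

\end{document}
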